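\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}
\usepackage[margin=30truemm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\title[A short disproof of a Mertens-type conjecture]{A short disproof of a Mertens-type conjecture for number fields of large discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11N56; Secondary: 11R42}

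\begin{document}

\begin{abstract}
Hu, Kaneko, Martin, and Schildkraut proved that only finitely many number fields of each degree can satisfy the analogue of the Mertens conjecture. We give a short proof from the functional equation and the Hadamard product of the Dedekind zeta function. It is explicit and uniform in the degree $n$: the conjecture fails once the absolute discriminant is at least $e^{30n}$. The same method quickly recovers their theorem on limiting distributions, under a weaker hypothesis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K$ be a number field of degree $n_K$ and absolute discriminant $D_K$. The \emph{M\"obius function} $\mu(\mathfrak a)$ of a nonzero integral ideal is $(-1)^k$ if $\mathfrak a$ is a product of $k$ distinct prime ideals, and is $0$ otherwise. Its partial sums form the \emph{Mertens function}
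\[
M_K(x)\coloneqq\sum_{N(\mathfrak a)\le x}\mu(\mathfrak a).
\]
(Nothing below changes if the terms with $N(\mathfrak a)=x$ are given half weight.) Partial summation relates it to the Dedekind zeta function:
\begin{equation}\label{eq:mellin}
\frac1{s\zeta_K(s)}=\int_1^\infty M_K(x)x^{-s-1}\,dx\qquad(\Real(s)>1).
\end{equation}

\subsection{The na\"ive Mertens-type conjecture}
In 1897, Mertens~\cite{Mertens} predicted that $|M_\QQ(x)|$ never exceeds $\sqrt x$. Ingham~\cite{Ingham} showed that this would force rational linear relations among the positive ordinates of the zeros of $\zeta(s)$. Jurkat~\cite{Jurkat} used almost periodicity to rule out the sharper eventual bound $\frac12\sqrt x$, and Odlyzko and te Riele~\cite{OtR} refuted the original prediction by a large computation. For a general field, put
\[
M_K^-=\liminf_{x\to\infty}\frac{M_K(x)}{\sqrt x},\qquad M_K^+=\limsup_{x\to\infty}\frac{M_K(x)}{\sqrt x}.
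\]
Hu, Kaneko, Martin, and Schildkraut~\cite{HKMS} formulated the following analogue.

\begin{conj*}[The na\"ive Mertens-type conjecture over $K$]
Both $M_K^-$ and $M_K^+$ lie in $[-1,1]$.
\end{conj*}

Their main result \cite[Theorem~1.2]{HKMS} is that the conjecture fails whenever $D_K$ exceeds an unspecified constant depending on the signature of $K$. We prove it in a stronger form.

\begin{thm}\label{thm:main}
If $D_K\ge e^{30n_K}$, then the na\"ive Mertens-type conjecture over $K$ is false. More precisely, either $M_K(x)/\sqrt x$ is unbounded or $M_K^+>1+1/D_K$.
\end{thm}

By Hermite's theorem, this covers all but finitely many fields of each degree. For Galois fields, the uniformity of the threshold lets us treat all degrees together.

\begin{cor}\label{cor:galois}
The na\"ive Mertens-type conjecture holds over at most finitely many number fields that are Galois over $\QQ$.
\end{cor}

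These results are proved in Section~\ref{sec:disproof}. We keep the plan of \cite{HKMS}, which goes back to Jurkat: almost periodicity bounds $M_K^+$ from below by the value of an explicit formula just to the right of $x=1$, and the residue of $1/(s\zeta_K(s))$ at $s=0$ pushes this value above $1$. The proof is shorter for three reasons.
\begin{enumerate}
\item In \cite{HKMS}, the sign and size of the residue come from Littlewood-type bounds for the Laurent coefficients of $\zeta_K'/\zeta_K$ at $s=1$, proved with a second explicit formula, and from Louboutin's bound for the residue of $\zeta_K$. We use neither. In the relevant logarithmic expansion, the zeros contribute a \emph{positive} amount $B$ to the first coefficient and at most $2^{k-1}B$ to the $k$th. The first coefficient therefore dominates whatever $B$ is, and $B$ is never estimated.
\item The explicit formula of \cite{HKMS} is sharply truncated. It needs a quantitative Perron formula, the bound $1/\zeta_K(\sigma+iT)\ll T^\eps$ at selected heights, and estimates at every trivial zero, and it is then combined with Jurkat's theorem on almost periodic distributions. We smooth with a Gaussian. Then a crude bound of size $T\exp(T^{3/2})$ suffices, and the sum over zeros converges absolutely. We also stop the contour at $\Real(s)=-\frac12$, where the gamma quotient has an elementary modulus.
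\item Since the conjecture is two-sided, it implies the Riemann hypothesis and the simplicity of the zeros directly from \eqref{eq:mellin}. No Landau-type oscillation theorems are needed.
\end{enumerate}
Smoothing by a positive kernel is Ingham's idea~\cite{Ingham}; see also Anderson--Stark~\cite{AS} for oscillation theorems of this kind. The positivity of the sum over zeros is familiar from the work of Stark~\cite{Stark}, and it is used for real quadratic fields in \cite[Lemma~3.8]{HKMS}. The point of (a) is that the same sum controls all the higher coefficients. The observation in (c) is classical for $K=\QQ$ (see \cite{OtR}).

\begin{rmk}
With the help of machine computations, \cite[Theorem~1.1]{HKMS} also settles the quadratic fields of small discriminant, apart from $\QQ(\sqrt{-3})$ and $\QQ(\sqrt5)$. We do not reprove that result.
\end{rmk}

\subsection{Logarithmic limiting distributions}
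Ng~\cite{Ng} showed, conditionally, that $e^{-y/2}M_\QQ(e^y)$ has a limiting distribution. This was carried over to abelian fields in \cite[Theorem~1.4]{HKMS} by means of a criterion of Akbary--Ng--Shahabi~\cite{ANS}. Our smoothed formula gives a direct proof.

\begin{thm}\label{thm:dist}
Suppose that the nontrivial zeros of $\zeta_K(s)$ are simple and of the form $\rho=\frac12+i\gamma$ with $\gamma$ real, and that for some $\alpha<1$,
\begin{equation}\label{eq:J}
\sum_{0\le\gamma\le T}|\zeta_K'(\rho)|^{-2}\ll T^{1+\alpha}.
\end{equation}
Then there is a probability measure $\nu_K$ on $\RR$ such that, for every bounded continuous $h$,
\[
\lim_{Y\to\infty}\frac1Y\int_0^Yh\bigl(e^{-y/2}M_K(e^y)\bigr)\,dy=\int_\RR h\,d\nu_K.
\]
\end{thm}

The range in \cite{HKMS} is $\alpha<2-\sqrt3$. For $K=\QQ$, the range $\alpha<1$ is due to Meng~\cite{Meng}. The proof occupies Section~\ref{sec:limdist}, which is not needed for Theorem~\ref{thm:main}.

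\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The following notation is fixed from now on.
\begin{itemize}
\item $n=n_K$ and $D=D_K$; the signature of $K$ is $(r_1,r_2)$, and $r=r_1+r_2-1$.
\item $s=\sigma+it$, and $H(s)=1/(s\zeta_K(s))$.
\item $\rho$ is a nontrivial zero of $\zeta_K(s)$, with imaginary part $\gamma$. If $\rho$ is simple, then $a_\rho=1/(\rho\zeta_K'(\rho))$ is the residue of $H$ there.
\item $\phi(y)=e^{-y/2}M_K(e^y)$ for $y\in\RR$.
\end{itemize}
Implied constants may depend on $K$. Note that $\phi(y)=0$ for $y<0$, that $\phi(y)=e^{-y/2}$ for $0<y<\log2$, and that $\phi(y)\ll e^{y/2}$, since there are $O(x)$ ideals of norm at most $x$.

\subsection{Analytic properties of Dedekind zeta functions}
Set
\[
G(s)=\Bigl(\tfrac12\pi^{-s/2}\Gamma(\tfrac s2)\Bigr)^{r_1}\bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2},\qquad
\xi(s)=s(s-1)D^{s/2}G(s)\zeta_K(s),
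\]
so that
\begin{equation}\label{eq:H}
H(s)=\frac{(s-1)D^{s/2}G(s)}{\xi(s)}.
\end{equation}

\begin{thm}[Hecke; see {\cite[\S5.10]{IK}}]\label{thm:fe}
The function $\xi$ is entire of order $1$, its zeros are the nontrivial zeros of $\zeta_K$, and $\xi(s)=\xi(1-s)$. Moreover, $\xi(0)=\xi(1)>0$.
\end{thm}

From the Euler product we need only that
\begin{equation}\label{eq:euler}
|\zeta_K(\tfrac32+it)|^{\pm1}\le\zeta(\tfrac32)^n<3^n.
\end{equation}

\begin{lem}\label{lem:left}
On the line $\sigma=-\frac12$ we have $|H(s)|\le 40^nD^{-1}|s|^{-2}$.
\end{lem}

\begin{proof}
On this line $1-s=\overline{s+2}$ and $|s+1|=|s|$. Hence $\Gamma(z+1)=z\Gamma(z)$ gives
\[
\left|\frac{G(1-s)}{G(s)}\right|=\left|\frac{G(s+2)}{G(s)}\right|=\left(\frac{|s|}{2\pi}\right)^n.
\]
By the functional equation and \eqref{eq:euler}, it follows that $|\zeta_K(s)|\ge D|s|^n(6\pi)^{-n}$. Now use $|s|\ge\frac12$ and $12\pi<40$.
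\end{proof}

\subsection{The degenerate cases}
We shall work under the hypothesis
\begin{equation}\label{Z}\tag{Z}
\text{every $\rho$ is simple and has real part $\tfrac12$, and $\sup_\rho|a_\rho|<\infty$.}
\end{equation}
The next lemma shows that the conjecture is false over any field for which \eqref{Z} fails.

\begin{lem}\label{lem:Z}
If $\phi$ is bounded, then \eqref{Z} holds.
\end{lem}

\begin{proof}
If $|\phi|\le A$, then \eqref{eq:mellin} shows that $H$ is holomorphic for $\sigma>\frac12$, with $|H(s)|\le A/(\sigma-\frac12)$. So no $\rho$ lies to the right of the critical line, and by symmetry none lies to the left. Letting $\delta\to0^+$ in $|\delta H(\rho+\delta)|\le A$ shows that $\rho$ is simple and $|a_\rho|\le A$.
\end{proof}

Assume \eqref{Z}. The even function $\xi(\frac12+z)$ cannot have a simple zero at $z=0$, so $\xi(\frac12)\ne0$, and the zeros fall into pairs $\rho$, $\bar\rho=1-\rho$ with $\gamma>0$. Since $\xi$ has order $1$, we have $\sum_{\gamma>0}\gamma^{-3/2}<\infty$, and Hadamard's factorization theorem gives
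\begin{equation}\label{eq:product}
\frac{\xi(s)}{\xi(0)}=\prod_{\gamma>0}\Bigl(1-\frac s\rho\Bigr)\Bigl(1-\frac s{\bar\rho}\Bigr)=\prod_{\gamma>0}\Bigl(1+\frac{s(s-1)}{|\rho|^2}\Bigr).
\end{equation}
No factor $e^{bs}$ occurs, because both $\xi$ and the product are invariant under $s\mapsto1-s$. Every factor of the last product exceeds $1$ at $s=\frac32$. As $G(\frac32)<1$, we deduce from \eqref{eq:euler} that
\begin{equation}\label{eq:xi0}
\xi(0)\le\xi(\tfrac32)\le3^nD^{3/4}.
\end{equation}

\subsection{The explicit formula}
Let $\mathcal C$ consist of the line $\sigma=-\frac12$, oriented upward, and the circle $|s|=\frac14$, oriented counterclockwise. For $0\le\eps\le1$ and $y\in\RR$, define
\[
R_\eps(y)\coloneqq-\frac1{2\pi i}\int_{\mathcal C}H(s)\,e^{\eps(s-1/2)^2+(s-1/2)y}\,ds.
\]
The function $x^{1/2}R_0(\log x)$ plays the role of $M_K^*(x)$ in \cite{HKMS}. By Lemma~\ref{lem:left}, $H$ is absolutely integrable on $\mathcal C$. On $\mathcal C$ we also have $|e^{\eps(s-1/2)^2}|\le e$ and $-1\le\sigma-\frac12\le-\frac14$. Hence $R_\eps(y)$ is continuous in $(\eps,y)$, and
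\begin{equation}\label{eq:decay}
R_\eps(y)\ll e^{-y/4}\qquad(y\ge0).
\end{equation}
For $\eps>0$, let $g_\eps(u)=(4\pi\eps)^{-1/2}e^{-u^2/(4\eps)}$. This is a probability density on $\RR$.

\begin{prop}\label{prop:explicit}
Assume \eqref{Z}. For $0<\eps\le1$ and $y\in\RR$,
\[
(\phi*g_\eps)(y)+R_\eps(y)=S_\eps(y)\coloneqq\sum_\rho a_\rho e^{-\eps\gamma^2}e^{i\gamma y},
\]
and the series converges absolutely.
\end{prop}

The proof is a single contour shift, carried out in Section~\ref{sec:details}. The sum $S_\eps$ is real, since $a_{\bar\rho}=\overline{a_\rho}$. As $\phi$ grows at most exponentially, $\phi*g_\eps\to\phi$ wherever $\phi$ is continuous. Thus \eqref{Z} implies
\begin{equation}\label{eq:limit}
\lim_{\eps\to0^+}S_\eps(y)=\phi(y)+R_0(y)\qquad\text{whenever $e^y$ is not an integer.}
\end{equation}

\section{Unconditional failure of the conjecture}\label{sec:disproof}

\subsection{The general result}
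We first prove Jurkat's inequality in the form we need (cf.~\cite{Jurkat} and \cite[Lemma~3.4]{HKMS}).

\begin{prop}\label{prop:jurkat}
If $\phi$ is bounded, then $M_K^+\ge1+R_0(0)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Z}, hypothesis \eqref{Z} holds. Dirichlet's simultaneous approximation theorem, applied to the first $j$ positive ordinates, gives $\tau_j\ge j$ with $|e^{i\gamma\tau_j}-1|<1/j$ for each of them. Fix $\eps\in(0,1]$ and $y\in\RR$. By absolute convergence, $S_\eps(y+\tau_j)\to S_\eps(y)$ as $j\to\infty$. Proposition~\ref{prop:explicit} and \eqref{eq:decay} now give
\[
S_\eps(y)=\lim_{j\to\infty}\int_\RR\phi(y+\tau_j-u)g_\eps(u)\,du\le M_K^+,
\]
where the inequality is Fatou's lemma, applicable because $\phi$ is bounded. For $0<y<\log2$, we let $\eps\to0^+$ and obtain $e^{-y/2}+R_0(y)\le M_K^+$ from \eqref{eq:limit}. Finally, let $y\to0^+$.
\end{proof}

\subsection{General number fields}
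It remains to bound $R_0(0)$ from below. The main term comes from the circle in $\mathcal C$.

\begin{lem}\label{lem:residue}
Assume \eqref{Z} and $D\ge e^{30n}$. Then $-\res_{s=0}H(s)\ge1/\xi(0)$.
\end{lem}

\begin{proof}
Put $f(s)=-\xi(0)s^{r+1}H(s)$. By \eqref{eq:H} and \eqref{eq:product},
\[
f(s)=\frac{(1-s)D^{s/2}\bigl(\pi^{-s/2}\Gamma(1+\frac s2)\bigr)^{r_1}\bigl((2\pi)^{-s}\Gamma(1+s)\bigr)^{r_2}}{\prod_{\gamma>0}(1-s/\rho)(1-s/\bar\rho)}.
\]
Thus $f(0)=1$, and near $s=0$ we may write, with real coefficients,
\[
f(s)=\sum_{j\ge0}c_js^j,\qquad\log f(s)=\sum_{k\ge1}\frac{p_k}ks^k.
\]
Since $-\res_{s=0}H(s)=c_r/\xi(0)$, we must show that $c_r\ge1$.

Recall that $\log\Gamma(1+s)=-C_0s+\sum_{k\ge2}\zeta(k)(-s)^k/k$, where $C_0$ is Euler's constant. Let
\[
B=\sum_{\gamma>0}\Bigl(\frac1\rho+\frac1{\bar\rho}\Bigr)=\sum_{\gamma>0}\frac1{|\rho|^2}.
\]
As $C_0+\log2\pi<4$ and $\frac12\log D\ge15n$, we have
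\[
p_1=B+\tfrac12\log D-1-\tfrac{r_1}2(C_0+\log\pi)-r_2(C_0+\log2\pi)\ge B+12n.
\]
For $k\ge2$,
\[
p_k=\sum_{\gamma>0}(\rho^{-k}+\bar\rho^{-k})-1+(-1)^k\zeta(k)(2^{-k}r_1+r_2).
\]
Since $|\rho|\ge\frac12$ and $\zeta(k)<2$, this gives
\begin{equation}\label{eq:pk}
|p_k|\le2^{k-1}B+1+n\le2^{k-1}p_1.
\end{equation}

We claim that $c_j\ge6c_{j-1}$ for $1\le j\le n$. Suppose that this is known for all smaller indices, so that $0<c_{j-k}\le6^{1-k}c_{j-1}$ for $1\le k\le j$. Comparing coefficients in $f'=f\cdot(\log f)'$ and using \eqref{eq:pk}, we get
\[
jc_j=\sum_{k=1}^jp_kc_{j-k}\ge p_1c_{j-1}\Bigl(1-\sum_{k\ge2}3^{1-k}\Bigr)=\frac{p_1}2c_{j-1}\ge6nc_{j-1}.
\]
This proves the claim. As $0\le r<n$, we conclude that $c_r\ge c_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\phi$ is bounded, so that \eqref{Z} holds. By definition,
\[
R_0(0)=-\res_{s=0}H(s)-\frac1{2\pi}\int_\RR H(-\tfrac12+it)\,dt.
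\]
The first term is at least $3^{-n}D^{-3/4}$, by Lemma~\ref{lem:residue} and \eqref{eq:xi0}. The second has modulus at most $40^n/D$, by Lemma~\ref{lem:left} and $\int_\RR(\frac14+t^2)^{-1}dt=2\pi$. Since $D^{1/4}\ge e^{7.5n}>300^n$, Proposition~\ref{prop:jurkat} yields
\[
M_K^+-1\ge R_0(0)\ge\frac{3^{-n}D^{1/4}-40^n}D>\frac{100^n-40^n}D>\frac1D.\qedhere
\]
\end{proof}

\subsection{Galois number fields}
We now let the degree vary.

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
Suppose that $K/\QQ$ is Galois and that the conjecture holds over $K$. The Dedekind zeta function of a non-abelian Galois extension has multiple nontrivial zeros \cite[Theorem~1.1]{HKMS22}. As noted in \cite[Corollary~2.11]{HKMS}, this forces $K$ to be abelian; here it follows from Lemma~\ref{lem:Z}.

So $K$ corresponds to a group of $n$ Dirichlet characters, and $D$ is the product of their conductors. Let $q$ be the least common multiple of these conductors. If a prime power $p^a>1$ exactly divides $q$, then the characters whose conductor is not divisible by $p^a$ form a proper subgroup, so $p^a$ divides at least $n/2$ of the conductors. Hence $D\ge q^{n/2}$, and Theorem~\ref{thm:main} gives $q<e^{60}$. As $K\subseteq\QQ(e^{2\pi i/q})$, there are only finitely many possibilities for $K$.
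\end{proof}

\section{Proof of Theorem~\ref{thm:dist}}\label{sec:limdist}

In this section we also use the standard fact that $O(\log(|t|+2))$ zeros satisfy $|\gamma-t|\le1$ (see \cite[Proposition~5.7]{IK}). The mean-square estimate on unit intervals below is of a type that goes back to Wiener~\cite{Wiener}.

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Summing \eqref{eq:J} over dyadic ranges shows that
\[
\eta(T)\coloneqq\sum_{|\gamma|>T}|a_\rho|^2\log(|\gamma|+2)\to0\qquad(T\to\infty).
\]
In particular, \eqref{Z} holds. Majorize the indicator function of $[Y,Y+1]$ by $e^{1-(y-Y)^2}$, expand the square, and use $2|a_\rho a_{\rho'}|\le|a_\rho|^2+|a_{\rho'}|^2$. Uniformly in $Y$ and $\eps>0$, we find
\[
\int_Y^{Y+1}\Bigl|\sum_{|\gamma|>T}a_\rho e^{-\eps\gamma^2}e^{i\gamma y}\Bigr|^2dy
\ll\sum_{|\gamma|>T}|a_\rho|^2\sum_{\rho'}e^{-(\gamma-\gamma')^2/4}\ll\eta(T).
\]
Let $P_T(y)=\sum_{|\gamma|\le T}a_\rho e^{i\gamma y}$, a real trigonometric polynomial. By \eqref{eq:limit} and Fatou's lemma, $\int_Y^{Y+1}|\phi+R_0-P_T|^2\,dy\ll\eta(T)$. The Cauchy--Schwarz inequality and \eqref{eq:decay} then give
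\begin{equation}\label{eq:mean}
\limsup_{Y\to\infty}\frac1Y\int_0^Y|\phi(y)-P_T(y)|\,dy\ll\eta(T)^{1/2}.
\end{equation}

For real $v$, the function $e^{ivP_T}$ is a uniform limit of trigonometric polynomials, by the exponential series. It therefore has a mean value $m_T(v)$ on $[0,\infty)$, and $m_T$ is continuous because $P_T$ is bounded. Since $|e^{iv\phi}-e^{ivP_T}|\le|v||\phi-P_T|$, it follows from \eqref{eq:mean} that
\[
m(v)=\lim_{Y\to\infty}\frac1Y\int_0^Ye^{iv\phi(y)}\,dy
\]
exists and that $m_T\to m$ locally uniformly. Hence $m$ is continuous, and L\'evy's continuity theorem provides $\nu_K$.
\end{proof}

\section{Proofs of analytic results}\label{sec:details}

Only Proposition~\ref{prop:explicit} is left to prove.

\subsection{A bound on horizontal segments}
The following is a simple case of Hadamard's minimum modulus theorem.

\begin{lem}\label{lem:horizontal}
Assume \eqref{Z}. There are arbitrarily large $T$ such that $H(\sigma\pm iT)\ll T\exp(T^{3/2})$ uniformly for $-\frac12\le\sigma\le\frac32$.
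\end{lem}

\begin{proof}
Let $U(T)=\sum_{\gamma>0}\bigl|\log|1-T^2/\gamma^2|\bigr|$. Substituting $T=\gamma v$ in each term gives
\[
\int_0^\infty\frac{U(T)}{T^{5/2}}\,dT=\sum_{\gamma>0}\gamma^{-3/2}\int_0^\infty\frac{\bigl|\log|1-v^2|\bigr|}{v^{5/2}}\,dv<\infty.
\]
Hence $U(T)\le T^{3/2}$ for some arbitrarily large $T$. For such $T$ and $s=\sigma\pm iT$, \eqref{eq:product} yields
\[
\left|\frac{\xi(s)}{\xi(\frac12)}\right|=\prod_{\gamma>0}\frac{|s-\rho||s-\bar\rho|}{\gamma^2}\ge\prod_{\gamma>0}\frac{|T^2-\gamma^2|}{\gamma^2}\ge\exp(-T^{3/2}).
\]
Moreover, $G$ is bounded for $-\frac12\le\sigma\le\frac32$ and $|t|\ge1$, because $|\Gamma(z)|\le\Gamma(1+\Real z)/|z|$ for $\Real z>-1$. The lemma now follows from \eqref{eq:H}.
\end{proof}

\subsection{Proof of the explicit formula}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
The series converges absolutely, since the $a_\rho$ are bounded and $\sum_{\gamma>0}\gamma^{-3/2}<\infty$. For $\Real z=1$, equation \eqref{eq:mellin} reads $H(\frac12+z)=\int_\RR\phi(u)e^{-zu}\,du$, while the Gaussian integral gives
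\[
g_\eps(u)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\eps z^2+zu}\,dz.
\]
Both integrals converge absolutely, so by Fubini's theorem,
\[
(\phi*g_\eps)(y)=\frac1{2\pi i}\int_{3/2-i\infty}^{3/2+i\infty}H(s)\,e^{\eps(s-1/2)^2+(s-1/2)y}\,ds.
\]
Move the line to $\sigma=-\frac12$, crossing the strip at the heights $\pm T$ of Lemma~\ref{lem:horizontal}. For fixed $\eps$ and $y$, the horizontal segments contribute $O\bigl(T\exp(T^{3/2}-\eps T^2)\bigr)$, which tends to $0$. By \eqref{eq:H}, the only poles in the strip are the zeros $\rho$ and $s=0$. The residues at the zeros add up to $S_\eps(y)$. The residue at $0$ and the integral along $\sigma=-\frac12$ add up to $-R_\eps(y)$.
\end{proof}

\section{Conclusions and questions}\label{sec:conclusion}

We have not tried to optimize the constant $30$. The fields left untouched by Theorem~\ref{thm:main} have root discriminant $D_K^{1/n_K}<e^{30}$. Because infinite class field towers exist, a bound on the root discriminant need not leave only finitely many fields. Corollary~\ref{cor:galois} avoids this obstacle in the Galois case, which suggests the following question.

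\begin{quest}
Can one prove unconditionally that the na\"ive Mertens-type conjecture fails over all but finitely many number fields, with no restriction on the degree?
\end{quest}

\end{document}
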